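\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bp}{\backprime}

\begin{document}
\title{A short proof of singularity formation for the\\
non-isentropic compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Chen's theorem that a strong initial
compression forces gradient blowup in a polytropic gas with varying
entropy, for data of any size. A Liouville transformation turns the
Euler equations into the isentropic nonlinear wave equation with one
undifferentiated source term. Lax's isentropic calculation then gives
the decoupled Riccati equations in a few lines, and one comparison
gives the blowup.
\end{abstract}

\section{Introduction}

The one-dimensional motion of a polytropic ideal gas is governed, in
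the Lagrangian mass coordinate $x$, by
\begin{equation}\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad
(\tfrac12u^2+e)_t+(up)_x=0.
\end{equation}
The unknowns are the specific volume $\tau$, the velocity $u$ and the
entropy $S$. The pressure and the internal energy are
$p=K\exp(S/c_v)\tau^{-\gamma}$ and $e=p\tau/(\gamma-1)$, with fixed
constants $K,c_v>0$ and $\gamma>1$. A \emph{smooth solution} is a
$C^2$ solution on $[0,T)\times\mathbb R$ with $\tau>0$. We always take
its \emph{lifespan} $T\in(0,\infty]$ to be maximal.

For constant entropy, Lax \cite{Lax} showed that compression leads to
gradient blowup, by finding a Riccati equation along each
characteristic. John \cite{John} and Liu \cite{Liu} treated larger
systems with small data. Chen \cite{Chen} extended Lax's result to
large solutions of \eqref{euler}, assuming bounds on the density. For
entropy of bounded variation, the upper bound was later proved by
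Chen, Young and Zhang \cite{CYZ}. The lower bound was removed by Chen,
Pan and Zhu \cite{CPZ}, and Chen, Chen and Zhu \cite{CCZ} allowed a
far-field vacuum. These three papers rely on the Riccati equations of
\cite{Chen}, whose derivation is the long part of the proof. As noted
in \cite{CYZ}, similar equations were found independently by Lin, Liu
and Yang \cite{LLY}. Chen and Young \cite{CY} derived a version for
general pressure laws, using gradient variables with an integral
correction. Our purpose is to prove Chen's theorem, including the
Riccati equations, with very little calculation.

We keep the variables of \cite{Chen}, and abbreviate four constants:
\[
\theta=\frac{\gamma+1}{2(\gamma-1)},\quad
\nu=\frac{2}{3\gamma-1},\quad
k=2\nu-\frac12=\frac{3(3-\gamma)}{2(3\gamma-1)},\quad
\Lambda=\frac{\nu(\gamma-1)^2}{\gamma(\gamma+1)}.
\]
The Temple--Young coordinates \cite{TY} and the sound speed are
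\begin{equation}\label{mzc}
m=\exp\frac{S}{2c_v},\qquad
z=\frac{2\sqrt{K\gamma}}{\gamma-1}\,\tau^{-\frac{\gamma-1}{2}},\qquad
c=\sqrt{-p_\tau}=K_c\,m\,z^{2\theta},
\end{equation}
where $K_c>0$ depends only on $K$ and $\gamma$. Differentiation along
forward and backward characteristics is written
${}'=\partial_t+c\,\partial_x$ and ${}^\bp=\partial_t-c\,\partial_x$.
Compression is measured by
\begin{equation}\label{yq}
\begin{aligned}
\tilde y&=z^\theta\big((u+mz)_x-\nu m_xz\big),&\qquad y&=m^{-k}\tilde y,\\
\tilde q&=z^\theta\big((u-mz)_x+\nu m_xz\big),&\qquad q&=m^{-k}\tilde q.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{Chen}}]\label{thm:ode}
Every smooth solution of \eqref{euler} satisfies
\begin{equation}\label{riccati}
y'=a\,(b-y^2),\qquad q^\bp=a\,(b-q^2),
\end{equation}
where
\begin{equation}\label{ab}
a=\theta K_c\,m^kz^{\theta-1}>0,\qquad
b=\Lambda\,m^{-2k}z^{2\theta+2}\big(mm_{xx}-(1+\nu)m_x^2\big).
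\end{equation}
\end{theorem}

In the notation of \cite{Chen}, $a_2=-a$ and $a_0=ab$. The function
$m$ does not depend on $t$ (see Section 2). We split Assumption~2 of
\cite{Chen} into two parts. Both are imposed on $[0,T)\times\mathbb R$,
and all constants in them are positive.

\medskip\noindent
\emph{Assumption U:}\quad $z<Z_U$,\quad $M_1<m<M_2$,\quad
$|m_x|<M_3$,\quad $|m_{xx}|<M_4$.

\smallskip\noindent
\emph{Assumption L:}\quad $z>Z_L$.

\medskip\noindent
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{Chen}}]\label{thm:main}
Let a smooth solution satisfy Assumption U and, if $1<\gamma<3$,
Assumption L. Put
\begin{equation}\label{N}
N=\sqrt{\Lambda M_2M_4}\;Z_U^{\theta+1}\max(M_1^{-k},M_2^{-k}),
\qquad \tilde N=N\max(M_1^{k},M_2^{k}).
\end{equation}
If $\min(y,q)<-N$ or $\min(\tilde y,\tilde q)<-\tilde N$ at some point
of the initial line, then
\begin{equation}\label{blowup}
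T<\infty\qquad\text{and}\qquad
\lim_{t\uparrow T}\ \sup_x\big(|u_x|+|\tau_x|\big)=\infty.
\end{equation}
\end{theorem}

The statement in \cite{Chen} asserts that such thresholds exist and
depend only on $Z_U$ and $M_1,\dots,M_4$. Our $N$ is the value found
in the proof there, without its factor $1+\varepsilon$. Our formula
for $\tilde N$ differs from the one found there. Both of our
thresholds tend to zero with $M_4$.

The same argument covers the special entropy profiles of \cite{Chen}.
Since $k$ and $\theta-1$ have the sign of $3-\gamma$, the assumptions
of Theorem~\ref{thm:main} give
\begin{equation}\label{astar}
a\ge a_*:=\begin{cases}
\theta K_cM_1^kZ_L^{\theta-1},&1<\gamma<3,\\
\theta K_cM_2^kZ_U^{\theta-1},&\gamma\ge3.
\end{cases}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{Chen}}]\label{thm:convex}
Let a smooth solution satisfy Assumption U and, if $1<\gamma<3$,
Assumption L. Suppose that $y_0=y(0,x_0)<0$ and that
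$(m^{-\nu})_{xx}\ge0$ for $x\ge x_0$. Then \eqref{blowup} holds, with
$T\le1/(a_*|y_0|)$. The same is true for $q$, with $x\le x_0$ in place
of $x\ge x_0$.
\end{theorem}

One more paragraph, based on ideas from \cite{CPZ,CCZ}, removes the
lower bound on the density. Unlike those papers, we assume the upper
bound $Z_U$, but we need no global bound on the initial gradients.
This supplement is not used in the other proofs.

\begin{theorem}\label{thm:vacuum}
Theorem~\ref{thm:main} holds without Assumption L for every
$\gamma>1$.
\end{theorem}

The proof in \cite{Chen} first derives a coupled system for two
auxiliary gradients. It then eliminates one of them, multiplies by an
integrating factor in $z$, shifts the unknown, and multiplies by a
second integrating factor in $m$. We instead remove the entropy from
the pressure law at the start. With $g=m^{-\nu}$, the rescaled volume
$V=g^3\tau$ and pressure $P=p/g$ obey the isentropic law
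$P=KV^{-\gamma}$, and in the coordinate $d\xi=dx/g^2$ they satisfy
\[
V_{tt}+P_{\xi\xi}=-g^2g_{xx}\,p.
\]
The variables $y$ and $q$ turn out to be exactly Lax's variables for
this equation. Thus only Lax's calculation remains, and there are no
entropy terms to expand or cancel in it. The equation also explains
the denominator $3\gamma-1$ in \eqref{yq} and the convexity condition
in Theorem~\ref{thm:convex}.

The substitution $p=gP$, $d\xi=dx/g^2$ is Liouville's classical
transformation for second-order equations. When $g$ is affine the
source vanishes. This is the gas of Ludford and Martin \cite{LM,St72},
whose equivalence to an isentropic gas is classical and is associated
with Stanyukovich; see \cite{St76}. The weight given by the square root
of the wave speed, and the blowup mechanism, are Lax's. What we add is
the use of the transformation for an arbitrary entropy profile, which
we have not seen in the literature on this problem.

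Section 2 makes the change of variables, and Section 3 proves
Theorem~\ref{thm:ode}. Section 4 proves the blowup theorems. The only
outside input is the classical local theory, which is needed only to
identify a finite lifespan with gradient blowup.

\section{Equations and Coordinates}

For a smooth solution, \eqref{euler} gives $e_t+p\tau_t=0$, that is,
$(p\tau^\gamma)_t=0$. Hence $m=m(x)$, and eliminating $u$ leaves
\begin{equation}\label{wave0}
\tau_{tt}+p_{xx}=0,\qquad p\tau^\gamma=Km^2.
\end{equation}
The definitions \eqref{mzc} also give
\begin{equation}\label{ids}
\gamma p=c^2\tau,\qquad c\tau=\tfrac{\gamma-1}{2}\,mz,\qquad
c\tau_x=-mz_x.
\end{equation}
Define
\[
g=m^{-\nu},\qquad V=g^3\tau,\qquad P=p/g,\qquad C=c/g^2,\qquad
\xi=\int_0^x g^{-2}.
\]
Then $\partial_\xi=g^2\partial_x$ commutes with $\partial_t$, and
$C\partial_\xi=c\,\partial_x$. So the characteristic derivatives are
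${}'=\partial_t+C\partial_\xi$ and ${}^\bp=\partial_t-C\partial_\xi$.

\begin{lemma}\label{lem:liouville}
We have $P=KV^{-\gamma}$, $C^2=-dP/dV$, and
\begin{equation}\label{wave}
V_{tt}+P_{\xi\xi}=F,\qquad\text{where } F=-g^2g_{xx}\,p.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $\nu$, $PV^\gamma=Km^2g^{3\gamma-1}=K$. Hence
$-dP/dV=\gamma P/V=c^2/g^4$. Finally $P_\xi=gp_x-g_xp$, so by
\eqref{wave0}
\[
P_{\xi\xi}=g^2(gp_{xx}-g_{xx}p)=-V_{tt}+F.\qedhere
\]
\end{proof}

\section{``Decoupled'' ODEs}

We first express $y$ and $q$ in the new variables. Put
$h=\sqrt{C/K_c}$. By \eqref{mzc},
\begin{equation}\label{weight}
hg^3=m^{1/2}g^2z^\theta=m^{-k}z^\theta.
\end{equation}
By \eqref{ids} and $\frac32\nu(\gamma-1)=1-\nu$,
\[
V_t=g^3u_x,\qquad
cV_x=g^3\Big(c\tau_x-3\nu\,c\tau\,\frac{m_x}{m}\Big)
=-g^3\big((mz)_x-\nu m_xz\big).
\]
Therefore \eqref{yq} reads
\begin{equation}\label{lax}
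y=hV^\bp,\qquad q=hV'.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ode}}

\begin{proof}
Let $W=V^\bp=V_t-CV_\xi$. Since $C$ is a function of $V$ alone,
$(CV_\xi)_t=(CV_t)_\xi$. Also $P_\xi=-C^2V_\xi$. So \eqref{wave} says
that $W_t+(CW)_\xi=F$, or
\[
W'=F-C_\xi W.
\]
Next, $C'=C^\bp+2CC_\xi$, and $C$ is a constant multiple of
$V^{-(\gamma+1)/2}$. Hence
\[
\frac{h'}{h}=\frac{C'}{2C}=C_\xi-\frac{\gamma+1}{4V}\,W.
\]
The terms in $C_\xi$ cancel in the derivative of $y=hW$, and we get
\begin{equation}\label{short}
y'=hF-ay^2,\qquad\text{where } a=\frac{\gamma+1}{4hV}.
\end{equation}
Replacing $\xi$ by $-\xi$ gives $q^\bp=hF-aq^2$. This is
\eqref{riccati} with $b=hF/a$. In the original variables,
\begin{equation}\label{ab2}
a=\frac{(\gamma+1)\,c}{4\,(hg^3)(c\tau)},\qquad
b=-\frac{4\,(hg^3)^2(c\tau)^2}{\gamma(\gamma+1)}\,\frac{g_{xx}}{g}.
\end{equation}
Inserting \eqref{mzc}, \eqref{ids}, \eqref{weight} and
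$-m^2g_{xx}/g=\nu\big(mm_{xx}-(1+\nu)m_x^2\big)$ gives \eqref{ab}.
\end{proof}

\section{Singularity Formation}

All three blowup theorems use the same elementary comparison.

\begin{lemma}\label{lem:ode}
Let $N\ge0$, and let $a$ be positive and continuous on $[0,t]$. If
$f\in C^1[0,t]$ satisfies $\dot f\ge a(f^2-N^2)$ and $f(0)>N$, then
$f$ is increasing and
\[
\int_0^ta\ \le\ \frac1{f(0)-N}-\frac1{f(t)-N}\ <\ \frac1{f(0)-N}.
\]
\end{lemma}

\begin{proof}
We have $\dot f>0$ wherever $f>N$, so $f$ increases and stays above
$N$. Then $\dot f\ge a(f-N)^2$. Divide by $(f-N)^2$ and integrate.
\end{proof}

Under Assumption U the speed $c$ is bounded, so every characteristic
is defined on all of $[0,T)$. Moreover, the second assertion in
\eqref{blowup} follows from the first by the usual continuation
principle, which we recall in Section~\ref{sec:cont}. So it suffices
to bound $T$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

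\begin{proof}
If $\tilde y<-\tilde N$, then $y=m^{-k}\tilde y<-N$, and likewise for
$q$. The reflection $(x,u)\mapsto(-x,-u)$ exchanges $y$ and $q$. So we
may assume that $y(0,x_0)=-N-\delta$ with $\delta>0$. Let $\Gamma$ be
the forward characteristic from $(0,x_0)$.

By \eqref{ab} and \eqref{N}, $b\le N^2$. Hence, by \eqref{riccati},
Lemma~\ref{lem:ode} applies to $f=-y$ along $\Gamma$, and
\begin{equation}\label{budget}
\int_0^t a|_\Gamma<\frac1\delta\qquad\text{for all }t<T.
\end{equation}
Since $a\ge a_*$, we conclude that $T\le T_*:=1/(a_*\delta)$.
\end{proof}

The lemma also gives $-y\ge N+1/\big(a_*(T_*-t)\big)$ on $\Gamma$. So
the gradient blows up along $\Gamma$ itself, unless smoothness is
first lost elsewhere.

\subsection{Proof of Theorem \ref{thm:convex}}

\begin{proof}
The forward characteristic from $(0,x_0)$ stays in $x\ge x_0$. There
$g_{xx}\ge0$, so $b\le0$ by \eqref{ab2}. Apply Lemma~\ref{lem:ode} to
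$f=-y$ with $N=0$ to get $a_*T\le1/|y_0|$. The claim for $q$ follows
by reflection.
\end{proof}

When $\gamma=3$ we have $a=K_c$. Then the bound $T\le1/(K_c|y_0|)$
needs neither assumption, provided that this characteristic does not
escape to infinity before time $T$. That proviso is tacit in
\cite{Chen}.

\subsection{Proof of Theorem \ref{thm:vacuum}}

As in \cite{CPZ}, an upper bound on a gradient variable limits the
decay of $a$. As in \cite{CCZ}, we use that $\Gamma$ travels only a
bounded distance.

\begin{proof}
Let $1<\gamma<3$, and keep the notation of Section~\ref{sec:main}. The
proof of \eqref{budget} did not use Assumption L. By Assumption U,
$c/a=\theta^{-1}m^{1-k}z^{\theta+1}$ is at most a constant $R$. So
along any characteristic arc, $x$ changes by at most $R\int a\,dt$. In
particular, $x_0\le x\le x_0+R/\delta$ on $\Gamma$.

Suppose that $q>N+1$ at a point of $\Gamma$. Follow the backward
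characteristic from this point down to $t=0$, and apply
Lemma~\ref{lem:ode} to $f=q$ with time reversed. It shows that $q$ is
at least as large at the foot of this arc, and that $\int a\,dt<1$
along it. The foot therefore lies in $J=[x_0,\,x_0+R/\delta+R]$. Thus,
everywhere on $\Gamma$,
\[
q\le Q:=\max\big(N+1,\ \max_Jq(0,\cdot)\big).
\]
Now $hV$ is a constant multiple of $V^{(3-\gamma)/4}$. So by
\eqref{short} and \eqref{lax},
\[
\Big(\frac1a\Big)'=\frac{3-\gamma}{\gamma+1}\,hV'
=\frac{3-\gamma}{\gamma+1}\,q\le Q\qquad\text{on }\Gamma.
\]
Hence $a\ge1/\big(a(0,x_0)^{-1}+Qt\big)$ on $\Gamma$. This function is
not integrable on $[0,\infty)$, so \eqref{budget} forces $T<\infty$.
\end{proof}

\subsection{The continuation principle}\label{sec:cont}

We check that, under Assumption U, $T<\infty$ implies the limit in
\eqref{blowup}. This standard step is left implicit in \cite{Chen}. We
include it because the density need not be bounded below. It rests on
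two classical facts; see \cite{Douglis}, \cite[Chapter 1]{LiYu} and
\cite[Section 4.2]{Hormander}.
\begin{enumerate}
\item[(i)] Consider a diagonal system
$\partial_tw_i+\lambda_i(x,w)\partial_xw_i=f_i(x,w)$ with $C^1$
coefficients and $C^1$ data on a closed unit interval. It has a unique
$C^1$ solution on a trapezoid of determinacy. The height of the
trapezoid depends only on $C^1$ bounds for the data, and for the
coefficients within unit distance of the range of the data.
\item[(ii)] For a strictly hyperbolic quasilinear system in one space
dimension with smooth coefficients, a $C^1$ solution with $C^2$ data
is $C^2$.
\end{enumerate}

By \eqref{ids}, the equations for $s=u+mz$ and $r=u-mz$ are
\[
s'=r^\bp=\gamma^{-1}c\,m_xz,\qquad
z=\frac{s-r}{2m},\qquad c=K_cm|z|^{2\theta}.
\]
Since $2\theta>1$, the coefficients are $C^1$ even at $z=0$. They do
not change when a constant is added to $u$.

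Suppose that $u_x$ and $\tau_x$ are uniformly bounded at a sequence of
times $t_n\uparrow T$. Then so are $s-r$, $s_x$ and $r_x$, by
Assumption U and $mz_x=-c\tau_x$. Apply (i) at time $t_n$ on each unit
interval, after subtracting a constant from $u$, and patch the
solutions by uniqueness. This continues the solution in $C^1$ up to
time $t_n+\eta$, with $\eta>0$ independent of $n$. The function $z$
stays positive, because $z_t=-K_c|z|^{2\theta}u_x$. By (ii), applied
to \eqref{euler}, the continued solution is smooth. For large $n$ this
contradicts the maximality of $T$.

\end{document}
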